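\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cu}{C_{\mathrm{u}}}
\newcommand{\Bm}{B_{\mathrm{m}}}
\newcommand{\CT}{C_{T}^{\mathcal{P}}}

\begin{document}

\title{A Short Proof of the Capacity Converse\\ for Sub-Nyquist Nonuniform Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the capacity of a linear time-invariant Gaussian channel whose output is sampled at a limited rate. Chen, Goldsmith and Eldar showed that no right-invertible time-preserving sampler can outperform water-filling over the best frequency set of measure equal to the sampling rate. We give a short, self-contained proof of their converse. A dimension count and Parseval's identity assign to each singular mode of the sampled channel its own set of frequencies, on which the analog channel is nearly as strong or stronger. Every power allocation over the modes then becomes a power allocation over frequency. Neither periodic sampling systems nor Toeplitz limit theorems are needed. The argument uses only the number of samples, so the converse holds for all linear samplers; in particular, right-invertibility can be dropped, as those authors conjectured. A brief supplement also removes their decay condition on the channel.
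\end{abstract}

\begin{IEEEkeywords}
sub-Nyquist sampling, nonuniform sampling, channel capacity, converse, water-filling, singular values
\end{IEEEkeywords}

\section{Introduction}

The water-filling formula for the capacity of a Gaussian waveform channel \cite[Ch.~8]{Gallager} presumes that the receiver sees the entire output. A receiver that keeps only $f_s$ samples per second may have to settle for less. Chen, Goldsmith and Eldar \cite{CGE} determined how much less: for a broad class of samplers, the best one can do is to water-fill over a frequency set of measure $f_s$ with the highest signal-to-noise ratio (SNR). Their main theorem is the converse part of this statement, and its proof is our subject.

\subsection{Related Work and Motivation}

Capacity formulas for filter-bank and modulation-bank sampling were obtained in \cite{CEG}. The general converse \cite[Theorem~2]{CGE} is proved in three stages. First, the capacity under every periodic sampler is computed from the asymptotic spectra of block Toeplitz matrices. Next, for a channel of finite duration, an arbitrary sampler is compared with a periodic one. Finally, an eigenvalue perturbation analysis covers channels of infinite duration. Kipnis, Eldar and Goldsmith \cite{KEG} later proved a source coding counterpart in which the samples are general bounded linear functionals, a viewpoint that we adopt. Their converse also passes through periodic samplers and filter banks.

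One could shorten this route by bounding the singular values of the sampled channel by those of the unsampled one, and then quoting the eigenvalue distribution theorem of Kac, Murdock and Szeg\H{o} \cite{KMS}. The analytic work would then lie inside the quoted theorem. A converse, however, needs only a one-sided estimate, and that estimate can be proved directly in a few lines.

The devices we combine for this purpose are classical. Bounding eigenvalues by forcing a function to vanish on a discrete set is an idea of Landau \cite{Landau65,Landau67}. Truncation and guard intervals appear in \cite{CGE}, and the comparison of linear with circular convolution underlies \cite{HirtMassey,Gray} and the finite-length Toeplitz estimates of \cite{Mele}. Averaging over the shifts of a grid goes back to Blichfeldt \cite{Blichfeldt}.

\subsection{Contributions and Organization}

Our main contribution is an elementary proof of \cite[Theorem~2]{CGE}, which we state in a more general form as Theorem~\ref{thm:main}. It differs from the original proof in two ways.
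\begin{itemize}
\item The sampler is never modified, and no capacity formula for a particular sampler is derived. Right-invertibility and time preservation therefore play no role.
\item The whole argument takes place at a fixed block length. One counting lemma (Lemma~\ref{lem:count}) replaces the spectral asymptotics, and a limit is taken only in the last line.
\end{itemize}

Section~\ref{sec:model} describes the model. Section~\ref{sec:main} states the converse and an extension to channels without decay, and Section~\ref{sec:discussion} comments on the hypotheses. The complete proof of Theorem~\ref{thm:main} is in Appendices~\ref{app:main}--\ref{app:water}. The extension is proved in Appendix~\ref{app:L2}.

Logarithms are natural and $[a]^+:=\max(a,0)$. Table~\ref{tab:notation} lists the remaining notation.

\begin{table}[t]
\caption{Summary of Notation}\label{tab:notation}
\centering
\begin{tabular}{ll}
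$\mu(\cdot)$, $\mathrm{card}(\cdot)$ & Lebesgue measure, cardinality\\
$\langle\cdot,\cdot\rangle$, $\|\cdot\|$ & inner product and norm of $\mathcal{L}_2(\mathbb{R})$\\
$\mathcal{L}_2[-T,T]$ & functions in $\mathcal{L}_2(\mathbb{R})$ vanishing outside $[-T,T]$\\
$\hat{x}=\mathcal{F}x$ & $\hat{x}(f)=\int x(t)e^{-j2\pi ft}\dd t$\\
$g$, $G$ & whitened impulse and frequency responses\\
$N_T$ & number of samples taken during $[-T,T]$\\
$f_s$, $P$ & sampling rate and power (both positive)
\end{tabular}
\end{table}

\section{Sampled Channel Capacity}\label{sec:model}

\subsection{System Model}

An input $x$ produces the output $r=h*x+\eta$. The filter $h$ has frequency response $H$, and $\eta$ is zero-mean stationary Gaussian noise, independent of $x$, with power spectral density $\mathcal{S}_\eta>0$. Put
\[
G:=H/\sqrt{\mathcal{S}_\eta},\qquad g:=\mathcal{F}^{-1}G,
\]
so that $|G(f)|^2$ is the SNR at frequency $f$. As in \cite{CGE}, we assume throughout that $G\in\mathcal{L}_2$. We exclude the trivial channel $G=0$. Signals and samples are real, which is the convention behind the factor $1/2$ in the capacity formula.\footnote{For complex signals in circularly symmetric noise, the same proofs give the same bounds multiplied by two.}

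A linear sampling system $\mathcal{P}$ passes $r$ through one or more linear preprocessors, possibly time-varying, and samples their outputs. Its $k$th sample, taken at time $t_k$, is
\[
y_k=\int q_k(\tau)r(\tau)\dd\tau,
\]
where $q_k(\tau)$ is the response of the relevant branch at time $t_k$ to an impulse at time $\tau$. The noise in $y_k$ has variance $\int|\hat{q}_k|^2\mathcal{S}_\eta\dd f$, which must be finite for the sample to be defined. Hence $u_k:=\mathcal{F}^{-1}(\hat{q}_k\sqrt{\mathcal{S}_\eta})$ lies in $\mathcal{L}_2$, and Plancherel's theorem gives
\begin{equation}\label{eq:model}
y_k=\langle g*x,u_k\rangle+z_k,\qquad \mathbb{E}[z_kz_l]=\langle u_k,u_l\rangle .
\end{equation}
Here the $z_k$ are zero-mean, jointly Gaussian and independent of $x$. We allow the $u_k$ to be arbitrary real functions in $\mathcal{L}_2$.

\subsection{Sampling Rate Definition}

Let $N_T$ be the number of samples, over all branches, with $t_k\in[-T,T]$.

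\begin{definition}[\bf Sampling Rate]
A sampling system has rate at most $f_s$ if
\begin{equation}\label{eq:rate}
\limsup_{T\to\infty}\frac{N_T}{2T}\le f_s .
\end{equation}
\end{definition}

The converse in \cite{CGE} is formulated after all branches have been merged into one, whose sampling set has uniform Beurling density $f_s$. That is, every window of length $\ell$ contains $f_s\ell+o(\ell)$ samples, uniformly in its position. This implies \eqref{eq:rate}. Finitely many branches whose densities sum to $f_s$ also satisfy \eqref{eq:rate}. With infinitely many branches, $f_s$ must be understood as the density of the merged set; see Section~\ref{sec:discussion}.

\subsection{Capacity Definition}

\begin{definition}[\bf Sampled Capacity \cite{CGE}]
Let
\[
\CT(P):=\sup\frac{1}{2T}I\big(x;\{y_k:|t_k|\le T\}\big),
\]
the supremum being over random inputs $x\in\mathcal{L}_2[-T,T]$ with $\mathbb{E}\|x\|^2\le 2TP$. The sampled capacity $C^{\mathcal{P}}(P)$ is the limit of $\CT(P)$ as $T\to\infty$, when the limit exists.
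\end{definition}

\section{Main Results}\label{sec:main}

\subsection{An Upper Bound for All Linear Samplers}

\subsubsection{The Converse}

Let $\Bm$ be a set that maximizes $\int_B|G|^2\dd f$ among all sets $B$ with $\mu(B)=f_s$. Define
\begin{equation}\label{eq:Cu}
\Cu(f_s,P):=\int_{\Bm}\frac12\left[\log\left(\nu|G(f)|^2\right)\right]^+\dd f,
\end{equation}
where the water level $\nu>0$ solves
\begin{equation}\label{eq:level}
\int_{\Bm}\left[\nu-\frac{1}{|G(f)|^2}\right]^+\dd f=P .
\end{equation}

\begin{theorem}[\bf Converse]\label{thm:main}
Suppose that $g\in\mathcal{L}_1$. Every linear sampling system $\mathcal{P}$ of rate at most $f_s$ satisfies
\begin{equation}\label{eq:converse}
\limsup_{T\to\infty}\CT(P)\le\Cu(f_s,P).
\end{equation}
In particular, $C^{\mathcal{P}}(P)\le\Cu(f_s,P)$ whenever $C^{\mathcal{P}}(P)$ exists.
\end{theorem}

\begin{remark}
Theorem~2 of \cite{CGE} asserts the last inequality for right-invertible time-preserving systems, provided that $g(t)=O(|t|^{-1.5-\alpha})$ for some $\alpha>0$. Since $g\in\mathcal{L}_2$ is locally integrable, this decay implies $g\in\mathcal{L}_1$. Theorem~\ref{thm:main} therefore contains that result.
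\end{remark}

\subsubsection{Approximate Analysis}

The following picture is for intuition only. Over a block of length $D$, the channel acts roughly as a family of parallel tones, spaced $1/D$ apart, with gains $|G(f)|$. Suppose that the sampled channel has $i$ modes of gain at least $s$. Then at least $i$ tones should have gain at least $s$, for otherwise some combination of the modes would avoid all such tones and still have gain at least $s$. Each mode can thus be traded for its own tone at no loss. There are at most $f_sD$ modes, so the tones used occupy a bandwidth of at most $f_s$.

\subsubsection{Proof Sketch}

Appendix~\ref{app:main} makes this precise in three steps.
\begin{enumerate}
\item Write the sampled channel as at most $N_T$ scalar channels with gains $s_1\ge s_2\ge\cdots$ and input energies $p_1,p_2,\ldots$
\item For $D$ slightly larger than $2T$, find disjoint sets $B_i$ of measure $1/D$ on which $|G|\ge s_i-2\epsilon$. Here $\epsilon$ is a tail integral of $|g|$.
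\item Place power density $p_i$ on $B_i$. This respects the bandwidth and power budgets, so it cannot beat water-filling on $\Bm$.
\end{enumerate}

\subsection{Channels without a Decay Condition}

The hypothesis $g\in\mathcal{L}_1$, like that of \cite{CGE}, excludes discontinuous responses such as ideal multiband channels. One standard matrix inequality suffices to remove it.

\begin{theorem}[\bf Converse for Integrable SNR]\label{thm:L2}
The conclusion of Theorem~\ref{thm:main} holds for every $G\in\mathcal{L}_2$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:L2}.
\end{IEEEproof}

\section{Discussion}\label{sec:discussion}

We comment on the hypotheses and on what else the proof yields.
\begin{itemize}
\item \textbf{Right-invertibility.} A footnote in \cite[Section~III-A]{CGE} conjectures that this assumption is unnecessary, and Theorem~\ref{thm:main} confirms it. The information in the samples depends only on the span of the $u_k$, however badly conditioned they are.

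\item \textbf{Time preservation.} A preprocessor that warps time changes the functions $u_k$ but not their number. Under the capacity definition above, it gives no advantage over $\Cu(f_s,P)$.

\item \textbf{Finite block lengths.} The proof gives the explicit bound \eqref{eq:finite}, which holds uniformly over all samplers with the stated number of samples. The converse thus survives if the sampler is redesigned for each $T$.

\item \textbf{Infinitely many branches.} Density is not countably additive, so the merged rate cannot always be replaced by the sum of the branch rates, as is done in \cite[Proposition~1]{CGE}. Take a single-branch system with sampling set $\mathbb{Z}$ and positive capacity. List the integers as $m_1,m_2,\ldots$ and fix an integer $M\ge1$. Let branch $k$ use the same preprocessor, sampled at those points of $m_k+2^kM\mathbb{Z}$ that no earlier branch uses. The samples are unchanged, yet the branch densities sum to at most $1/M$. Since $\Cu(f_s,P)\to0$ as $f_s\to0$, the bound cannot hold in terms of that sum alone.
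\end{itemize}

\section{Concluding Remarks}

The sampled capacity converse follows from the fact that each mode of a sampled channel needs its own share of bandwidth. This fact requires only linear algebra and Fourier series, and it holds for every linear sampler. We have not revisited achievability. Wherever the filter-bank scheme of \cite[Theorem~3]{CGE} attains $\Cu(f_s,P)$, our results show that no linear sampler of rate at most $f_s$ does better.

\appendices

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We use two lemmas. The first converts dimension into bandwidth.

\begin{lem}\label{lem:count}
Let $g\in\mathcal{L}_1$, $G=\hat{g}$ and $T,L>0$. Set
\[
D:=2(T+L),\qquad \epsilon:=\int_{|t|>L}|g(t)|\dd t .
\]
If $\|g*x\|\ge s\|x\|$ for all $x$ in an $i$-dimensional complex subspace $V$ of $\mathcal{L}_2[-T,T]$, then
\[
\mu\{f:|G(f)|\ge s-2\epsilon\}\ge i/D .
\]
\end{lem}
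\begin{IEEEproof}
See Appendix~\ref{app:count}.
\end{IEEEproof}

The second is the familiar optimality of water-filling.

\begin{lem}\label{lem:water}
If $\mu(B)\le f_s$, $p\ge0$ and $\int_Bp\dd f\le P$, then
\[
\int_B\frac12\log\left(1+p|G|^2\right)\dd f\le\Cu(f_s,P).
\]
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:water}.
\end{IEEEproof}

Fix $\delta>0$, put $L:=\delta T$, and let $D=2(1+\delta)T$ and $\epsilon$ be as in Lemma~\ref{lem:count}. By \eqref{eq:rate}, we have $N_T\le f_sD$ for all large $T$. Fix such a $T$ and an admissible input, and let $I$ be the mutual information between the input and the $N_T$ samples.

\textbf{Step 1 (Scalar channels).} If some $u_k$ is a linear combination of the others, then by \eqref{eq:model} the sample $y_k$ is almost surely the same combination of the other samples, and it can be discarded. Invertible linear maps of the samples also preserve $I$. We may therefore assume that $u_1,\ldots,u_n$ are orthonormal, where $n\le N_T$. The $z_k$ are then independent standard normal variables.

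Take the singular value decomposition of the map
\begin{equation}\label{eq:A}
A:\mathcal{L}_2[-T,T]\to\mathbb{R}^n,\qquad (Ax)_k:=\langle g*x,u_k\rangle .
\end{equation}
After an orthogonal transformation of the $u_k$, it reads
\begin{equation}\label{eq:svd}
\langle g*x,u_i\rangle=s_i\langle x,\phi_i\rangle,\qquad 1\le i\le n,
\end{equation}
with $s_1\ge\cdots\ge s_n\ge0$ and real orthonormal $\phi_i\in\mathcal{L}_2[-T,T]$. Let $p_i:=\mathbb{E}\langle x,\phi_i\rangle^2$. Bessel's inequality gives $\sum_ip_i\le2TP\le DP$. Now $I$ is the differential entropy of $(y_i)$ minus that of $(z_i)$, and $\mathbb{E}y_i^2=1+p_is_i^2$. Independent Gaussian variables maximize entropy for given second moments, so
\begin{equation}\label{eq:parallel}
I\le\sum_{i=1}^n\frac12\log\left(1+p_is_i^2\right).
\end{equation}

\textbf{Step 2 (A frequency set for each mode).} By linearity, \eqref{eq:svd} also holds for complex $x$. For $x$ in the complex span of $\phi_1,\ldots,\phi_i$, Bessel's inequality gives
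\[
\|g*x\|^2\ge\sum_{k=1}^is_k^2|\langle x,\phi_k\rangle|^2\ge s_i^2\|x\|^2 .
\]
By Lemma~\ref{lem:count}, the set $\{|G|\ge s_i-2\epsilon\}$ has measure at least $i/D$. We can therefore choose, for $i=1,\ldots,n$ in turn, disjoint sets $B_i$ with
\begin{equation}\label{eq:sets}
\mu(B_i)=1/D,\qquad s_i\le|G|+2\epsilon\ \text{ on }B_i,
\end{equation}
because the sets chosen before $B_i$ have total measure only $(i-1)/D$.

\textbf{Step 3 (Transfer of power).} Let $B:=\bigcup_iB_i$, and set $p(f):=p_i$ on $B_i$. Then $\mu(B)=n/D\le f_s$ and $\int_Bp\dd f\le P$. For $s\ge0$, the function $s\mapsto\frac12\log(1+p_is^2)$ has derivative $p_is/(1+p_is^2)$, which lies in $[0,\sqrt{p_i}/2]$. Hence, by \eqref{eq:sets},
\begin{equation}\label{eq:pointwise}
\frac12\log\left(1+p_is_i^2\right)\le\frac12\log\left(1+p|G|^2\right)+\epsilon\sqrt{p}
\end{equation}
on $B_i$. Integrate over $B_i$, sum over $i$ and use \eqref{eq:parallel} to obtain
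\[
\frac{I}{D}\le\int_B\frac12\log\left(1+p|G|^2\right)\dd f+\epsilon\int_B\sqrt{p}\dd f .
\]
The first integral is at most $\Cu(f_s,P)$ by Lemma~\ref{lem:water}. The second is at most $\sqrt{f_sP}$ by the Cauchy--Schwarz inequality. Thus, whenever $N_T\le2(1+\delta)Tf_s$,
\begin{equation}\label{eq:finite}
\frac{\CT(P)}{1+\delta}\le\Cu(f_s,P)+\sqrt{f_sP}\int_{|t|>\delta T}|g(t)|\dd t .
\end{equation}
Letting $T\to\infty$ and then $\delta\to0$ proves \eqref{eq:converse}.\hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:count}}\label{app:count}

Let $g_L$ equal $g$ on $[-L,L]$ and zero elsewhere, and let $G_L$ be its Fourier transform. Then $|G-G_L|\le\epsilon$ everywhere.

Put $E:=\{f:|G(f)|\ge s-2\epsilon\}$ and suppose that $\mu(E)<i/D$. In particular $E\ne\mathbb{R}$, so $s>2\epsilon$. Since
\[
\int_0^{1/D}\mathrm{card}\{k\in\mathbb{Z}:\theta+k/D\in E\}\dd\theta=\mu(E),
\]
some grid $f_k=\theta+k/D$ has fewer than $i$ points in $E$. As $\dim V=i$, there is an $x\in V$ with $\|x\|=1$ such that $\hat{x}$ vanishes at all these points. At every other grid point, $|G_L(f_k)|<s-\epsilon$.

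Both $x$ and $g_L*x$ vanish outside $[-D/2,D/2]$, and on this interval the functions $D^{-1/2}e^{j2\pi f_kt}$ form an orthonormal basis. Parseval's identity, used twice, gives
\begin{align*}
\|g_L*x\|^2&=\frac1D\sum_k|G_L(f_k)|^2|\hat{x}(f_k)|^2\\
&<\frac{(s-\epsilon)^2}{D}\sum_k|\hat{x}(f_k)|^2=(s-\epsilon)^2 .
\end{align*}
But $\|g_L*x\|\ge\|g*x\|-\|(G-G_L)\hat{x}\|\ge s-\epsilon$, a contradiction.\hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:water}}\label{app:water}

For $\gamma\ge0$, let
\[
\psi(\gamma):=\max_{a\ge0}\left\{\frac12\log(1+a\gamma)-\frac{a}{2\nu}\right\}.
\]
This function is nonnegative and nondecreasing, and the maximum is attained at $a=[\nu-1/\gamma]^+$ (read as $0$ when $\gamma=0$).

There is a level $c$ such that, almost everywhere, $|G|^2\ge c$ on $\Bm$ and $|G|^2\le c$ off $\Bm$. Otherwise, exchanging two sets of equal measure would increase $\int_{\Bm}|G|^2\dd f$. Since $\mu(B\setminus\Bm)\le\mu(\Bm\setminus B)$, it follows that $\int_B\psi(|G|^2)\dd f\le\int_{\Bm}\psi(|G|^2)\dd f$. Therefore
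\begin{align*}
\int_B\frac12\log\left(1+p|G|^2\right)\dd f&\le\frac{P}{2\nu}+\int_B\psi(|G|^2)\dd f\\
&\le\frac{P}{2\nu}+\int_{\Bm}\psi(|G|^2)\dd f .
\end{align*}
By \eqref{eq:Cu} and \eqref{eq:level}, the last expression equals $\Cu(f_s,P)$.\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:L2}}\label{app:L2}

This appendix is not needed for Theorem~\ref{thm:main}. We use Mirsky's inequality \cite{Mirsky}: if matrices $A$ and $A'$ of the same size have singular values $s_i$ and $s_i'$, each in decreasing order, then $\sum_i(s_i-s_i')^2\le\|A-A'\|_{\mathrm{F}}^2$, where $\|\cdot\|_{\mathrm{F}}$ is the Frobenius norm.

Keep $\delta$, $T$, $L$, $D$ and Step~1 of Appendix~\ref{app:main}. That step needs only $g\in\mathcal{L}_2$, since $\|g*x\|\le\sqrt{2T}\|g\|\|x\|$ on $\mathcal{L}_2[-T,T]$. Define $g_L\in\mathcal{L}_1$ and $G_L$ as in Appendix~\ref{app:count}, and put $w:=g-g_L$. Let $A'$ be the map \eqref{eq:A} with $g_L$ in place of $g$, and let $s_1'\ge\cdots\ge s_n'$ be its singular values. Both maps vanish on the orthogonal complement of one finite-dimensional subspace, so they may be regarded as matrices. The inequalities of Mirsky and Bessel give
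\[
\sum_i(s_i-s_i')^2\le\int_{-T}^T\sum_k\langle w(\cdot-t),u_k\rangle^2\dd t\le D\|w\|^2 .
\]

Apply Step~2 to $g_L$ and the singular value decomposition of $A'$. The tail integral of $g_L$ is zero, so we obtain disjoint sets $B_i$ of measure $1/D$ with $s_i'\le|G_L|$ on $B_i$. Hence, on $B_i$,
\[
s_i\le|G|+\Delta,\qquad \Delta:=|s_i-s_i'|+|G-G_L| .
\]
Each of the two terms of $\Delta$ has $\mathcal{L}_2$ norm at most $\|w\|$ on $B=\bigcup_iB_i$. Now repeat Step~3. The error term in \eqref{eq:pointwise} becomes $\Delta\sqrt{p}/2$, whose integral over $B$ is at most $\sqrt{P}\|w\|$ by the Cauchy--Schwarz inequality. Lemma~\ref{lem:water} does not require $g\in\mathcal{L}_1$, and so
\[
\frac{\CT(P)}{1+\delta}\le\Cu(f_s,P)+\bigg(P\int_{|t|>\delta T}|g(t)|^2\dd t\bigg)^{1/2}.
\]
Let $T\to\infty$ and then $\delta\to0$.\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Gallager}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}. New York: Wiley, 1968.

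\bibitem{CGE}
Y.~Chen, A.~J. Goldsmith, and Y.~C. Eldar, ``Channel capacity under sub-Nyquist nonuniform sampling,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014. arXiv:1204.6049.

\bibitem{CEG}
Y.~Chen, Y.~C. Eldar, and A.~J. Goldsmith, ``Shannon meets Nyquist: Capacity of sampled Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~8, 2013. arXiv:1109.5415.

\bibitem{KEG}
A.~Kipnis, Y.~C. Eldar, and A.~J. Goldsmith, ``Fundamental distortion limits of analog-to-digital compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~9, 2018. arXiv:1601.06421.

\bibitem{KMS}
M.~Kac, W.~L. Murdock, and G.~Szeg\H{o}, ``On the eigenvalues of certain Hermitian forms,'' \emph{J. Rational Mech. Anal.}, vol.~2, pp.~767--800, 1953.

\bibitem{Landau65}
H.~J. Landau, ``The eigenvalue behavior of certain convolution equations,'' \emph{Trans. Amer. Math. Soc.}, vol.~115, pp.~242--256, 1965.

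\bibitem{Landau67}
H.~J. Landau, ``Necessary density conditions for sampling and interpolation of certain entire functions,'' \emph{Acta Math.}, vol.~117, pp.~37--52, 1967.

\bibitem{HirtMassey}
W.~Hirt and J.~L. Massey, ``Capacity of the discrete-time Gaussian channel with intersymbol interference,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, no.~3, pp.~380--388, 1988.

\bibitem{Gray}
R.~M. Gray, ``Toeplitz and circulant matrices: A review,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~2, no.~3, pp.~155--239, 2006.

\bibitem{Mele}
F.~A. Mele, G.~Barbarino, V.~Giovannetti, and M.~Fanizza, ``Non-asymptotic quantum communication on lossy transmission lines with memory,'' arXiv:2503.13207, 2025.

\bibitem{Blichfeldt}
H.~F. Blichfeldt, ``A new principle in the geometry of numbers, with some applications,'' \emph{Trans. Amer. Math. Soc.}, vol.~15, pp.~227--235, 1914.

\bibitem{Mirsky}
L.~Mirsky, ``Symmetric gauge functions and unitarily invariant norms,'' \emph{Quart. J. Math.}, vol.~11, pp.~50--59, 1960.

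\end{thebibliography}

\end{document}
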